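\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Constant Congestion for Capacitated Source Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Constant factor guarantees are known for many location problems in which the facilities have capacities. Much less is known when the edges of the network have capacities too. The basic problem of this kind is simultaneous source location: open the cheapest set of sources that can serve all demands at once. Even for uncapacitated sources of equal cost, the known algorithms that match the optimal cost overload the edges by a polylogarithmic factor.

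We remove the dependence on the size of the network. For undirected networks whose sources have arbitrary costs and capacities, and for every fixed $\eps>0$, we find in polynomial time a solution of at most the optimal cost that exceeds source capacities by a factor of $1+\eps$ and edge capacities by a factor of $O(1/\eps)$. Neither violation can be removed unless $\mathrm{P}=\mathrm{NP}$. The algorithm reduces the problem to \emph{balancing instances}, in which items of arbitrary sizes must be signed so that every cut is balanced up to a constant times its capacity. We solve these instances with the recent strong thin tree theorem. For uncapacitated sources we give a second algorithm that does not use that theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}
A location problem asks where to open facilities so that they can serve a given set of clients. Two resources can limit the service. A facility can handle only so much demand, and a link of the network can carry only so much traffic.

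The first limitation has been studied extensively in metric spaces. Cygan, Hajiaghayi and Khuller~\cite{CHK} gave the first constant factor approximation for $k$-center with arbitrary capacities. An, Bhaskara and Svensson~\cite{ABS} improved the factor to $9$ with a three-step algorithm: preprocess the instance so that it is connected, reduce the rounding of a fractional solution to a problem on a tree, and round on the tree. They asked for relaxation-based techniques that carry over to other capacitated location problems. They also noted that arbitrary opening costs together with arbitrary capacities encode the Knapsack Problem. A common way around such obstacles is to allow capacities to be exceeded by a factor of $1+\eps$, as Demirci and Li~\cite{DL} do for $k$-median.

The second limitation was studied by Andreev, Garrod, Golovin, Maggs and Meyerson~\cite{AGGMM} under the name \emph{simultaneous source location}. Given an undirected network with edge capacities and vertex demands, one seeks the fewest sources that can supply all the demands at the same time. They solved the problem on trees. For general graphs they replaced the network by a tree that approximates all of its cuts~\cite{Racke,HHR}, and obtained the optimal number of sources with \emph{congestion} $O(\log^2 n\log\log n)$. Here congestion is the factor by which edge capacities are exceeded. Henzinger, Neumann, R\"acke and Schmid~\cite{HNRS} gave fast and dynamic algorithms along the same lines. Better trees improve the exponent, but to our knowledge no bound below logarithmic was known. If no violation is allowed, the greedy algorithm for submodular cover~\cite{Wolsey} loses a logarithmic factor in the cost instead. See~\cite{KN,CKLN} for related source location problems and their hardness.

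In this paper we treat both limitations together, with arbitrary opening costs, and obtain guarantees that do not depend on the size of the network.

\paragraph{Main results and proof outline.}
In \emph{capacitated source location}, every potential source, or \emph{site}, has an opening cost and a capacity. Let $\OPT$ be the minimum cost of a solution that respects all site and edge capacities.

\begin{theorem}\label{t:main}
For every fixed $\eps\in(0,1]$, there is a deterministic polynomial-time algorithm for capacitated source location that opens sites of total cost at most $\OPT$ and serves all demands with congestion $O(1/\eps)$, loading each site to at most $1+\eps$ times its capacity.
\end{theorem}

In particular, simultaneous source location can be solved at optimal cost with constant congestion, even when the sources have arbitrary costs.

We follow the three steps of~\cite{ABS}, but each step has to change. In a metric space, two nearby facilities can exchange any amount of load. In a network they can exchange only as much as the minimum cut between them, so connectivity alone is of little use. Our preprocessing therefore finds a \emph{cell}: a minimal vertex set whose boundary is small compared with the capacity of some site inside it. By minimality, each site in a cell is well connected relative to its own capacity. Because the boundary is small, the cell can afford to supply all of its boundary edges in full. We can then solve the cell, delete it, and continue.

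Within a cell we round a fractional solution one bit at a time. Each step moves some openings up and the others down, and the resulting change of load must be routed through the network. The following theorem, our main technical result, says that the directions can always be chosen so that this is possible.

\begin{theorem}\label{t:balance}
There is an absolute constant $K$ with the following property. Let items be placed at the vertices of an undirected network with root $r$, so that the size $s_j$ of each item $j$ is at most the minimum cut between its vertex and $r$. Then one can find in polynomial time signs $\sigma_j\in\{-1,1\}$ such that, for every vertex set $X\not\ni r$, the sum of $\sigma_js_j$ over the items in $X$ has absolute value at most $K$ times the capacity of the cut around $X$.
\end{theorem}

For items of one size, this statement is closely related to the weak $3$-flow theorem~\cite{Thomassen,LTWZ}. For items of comparable sizes, it can be proved by signing along a \emph{thin tree}, that is, a spanning tree with few edges in every cut. The idea of obtaining flows from thin trees goes back to Goddyn~\cite{Goddyn}, and the trees are supplied by the recent proof of the strong thin tree conjecture~\cite{Thin1,Thin2}.

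The difficulty is that the sizes are arbitrary. If each scale of sizes gets its own tree, a single edge may be used at every scale, and the logarithm returns. We avoid this by letting the scales cooperate. When a large item would have to send its error past many smaller items, it leaves the error with them, and they correct it when their own turn comes. We weight the scales so that both the load on an edge and the error left with an item are bounded by geometric series. Section~\ref{sec:reduce} gives the reduction, and Section~\ref{sec:balance} proves Theorem~\ref{t:balance}.

\paragraph{More results and future directions.}
Section~\ref{sec:lower} shows that both violations in Theorem~\ref{t:main} are needed. Theorems~\ref{t:main} and~\ref{t:balance} rely on the thin tree theorem, which at present is available as a preprint. Appendix~\ref{sec:elementary} therefore gives an independent algorithm for uncapacitated sources that uses only classical results. Our constants are large, and we have not tried to optimize them. We do not improve the ratio of $9$ for capacitated $k$-center, and we leave open the question in~\cite{ABS} of whether it can be lowered to $3$. Section~\ref{sec:future} discusses what remains.

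\section{Preliminaries}\label{sec:prelim}
An instance consists of an undirected graph $G=(V,E)$ with edge capacities $c$, demands $d:V\to\mathbb{Q}_{\ge0}$, and a set $F$ of sites. A site $f$ has a location $v(f)\in V$, a capacity $L(f)\in\mathbb{Q}_{\ge0}\cup\{\infty\}$ and a cost $w(f)\in\mathbb{Q}_{\ge0}$. Several sites may share a location. For a set $S$ of sites and $X\subseteq V$, let $S[X]$ be the sites of $S$ located in $X$. Demands, site capacities and costs extend to sets by summation. For disjoint $X,Z\subseteq V$, let $c(X,Z)$ be the total capacity of the edges between them, and write $c(X):=c(X,V\setminus X)$. For $Z\subseteq Y$, write $c_Y(Z):=c(Z,Y\setminus Z)$.

\paragraph{The cut condition.}
A set $S\subseteq F$ is \emph{$(\alpha,\beta)$-feasible} if some flow from $S$ meets all demands, sends at most $\alpha c_e$ over each edge $e$, and draws at most $\beta L(f)$ from each $f\in S$. By the max-flow min-cut theorem, this is equivalent to
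\begin{equation}\label{eq:cut}
d(X)\le \beta\,L(S[X])+\alpha\,c(X)\qquad\text{for all }X\subseteq V,
\end{equation}
and it can be tested in polynomial time. We assume that $F$ is $(1,1)$-feasible. Throughout, $O$ denotes a $(1,1)$-feasible set of cost $\OPT$.

\paragraph{Two theorems on trees.}
The first is the strong thin tree theorem in its algorithmic form. It is proved for multigraphs whose multiplicities are written in binary, and the version below follows by scaling.

\begin{theorem}[\cite{Thin1,Thin2}]\label{t:thin}
There are an absolute integer constant $C\ge1$ and a deterministic polynomial-time algorithm that, given a graph with rational capacities in which every cut has capacity at least $\lambda>0$, finds a spanning tree that has at most $Cu/\lambda$ edges in every cut of capacity $u$.
\end{theorem}

The second is the arborescence packing theorem of Bang-Jensen, Frank and Jackson, in the weighted polynomial-time form of Post and Swamy. We state what it gives when every edge is replaced by two opposite arcs.

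\begin{theorem}[\cite{BFJ,PS}]\label{t:pack}
Given an undirected graph with integer capacities $c$ and a root $r$, one can find in polynomial time a nonnegatively weighted family of subtrees containing $r$ with the following properties. The trees containing an edge $e$ have total weight at most $2c_e$. The trees containing a vertex $v\neq r$ have total weight at least the minimum $r$--$v$ cut.
\end{theorem}

\paragraph{Balancing instances.}
These play the role that tree instances play in~\cite{ABS}.

\begin{definition}\label{d:balance}
A \emph{balancing instance} is an undirected graph $(V,E)$ with capacities $c$, a root $r$, and a set $J$ of items located in $V\setminus\{r\}$. Item $j$ has a size $s_j>0$, and $c(X)\ge s_j$ whenever $X\subseteq V\setminus\{r\}$ and $j\in J[X]$. A signing $\sigma\in\{-1,1\}^J$ is \emph{$K$-balanced} if
\[
\Big|\sum_{j\in J[X]}\sigma_js_j\Big|\le K\,c(X)\qquad\text{for all }X\subseteq V\setminus\{r\}.
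\]
\end{definition}

Deleting items from a balancing instance leaves a balancing instance.

\section{Reducing General Instances to Balancing}\label{sec:reduce}
This section proves the following lemma, which together with Theorem~\ref{t:balance} gives Theorem~\ref{t:main}.

\begin{lemma}\label{l:reduce}
Assume that $K$-balanced signings can be found in polynomial time. Let $\eps\in(0,1]$ and $\alpha:=4+144(K+1)/\eps$. Then an $(\alpha,1+\eps)$-feasible set of cost at most $\OPT$ can be found in time $|I|^{O((K+1)/\eps)}$, where $|I|$ is the length of the input.
\end{lemma}

We keep the assumption of the lemma throughout the section, and put $\eta:=\eps/3$ and $\theta:=\eta/6$. The first step is the usual passage from signings to roundings~\cite{LSV}. A signing can be negated, and this lets us avoid any loss in the cost.

\begin{lemma}\label{l:round}
Given a balancing instance, costs $w_j\ge0$ and $y\in[0,1]^J$, one can find in polynomial time a set $S\subseteq J$ such that $w(S)\le\sum_jw_jy_j$ and
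\[
\sum_{j\in J[X]}s_jy_j\le\sum_{j\in S[X]}s_j+(K+1)\,c(X)\qquad\text{for all }X\subseteq V\setminus\{r\}.
\]
\end{lemma}
\begin{proof}
Let $m$ be the least nonnegative integer with $2^m\ge|J|$, and round each $y_j$ down to a multiple of $2^{-m}$. The left side falls by at most the largest size in $J[X]$, which is at most $c(X)$.

Now for $i=m,m-1,\dots,1$, find a $K$-balanced signing $\sigma$ of the items for which $y_j$ is an odd multiple of $2^{-i}$. Negate it if necessary so that $\sum_j\sigma_jw_j\le0$, and add $2^{-i}\sigma_j$ to each of these $y_j$. All values stay in $[0,1]$ and become multiples of $2^{-i+1}$. The cost does not rise, and the left side changes by at most $2^{-i}Kc(X)$. At the end, $y$ is the characteristic vector of the required set.
\end{proof}

Next comes the preprocessing. In a flow of congestion one, the sites in a set $Z$ supply at most $d(Z)+c(Z)$ in total. We may therefore lower each capacity, using one minimum cut computation, so that
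\begin{equation}\label{eq:trunc}
L(f)\le d(Z)+c(Z)\qquad\text{whenever }v(f)\in Z,
\end{equation}
and $O$ remains $(1,1)$-feasible. We discard the sites whose capacity is zero.

Call $Y\subseteq V$ \emph{narrow} if $c(Y)<\theta L(f)$ for some $f\in F[Y]$. A \emph{cell} is an inclusion-minimal narrow set. If any site remains, then $V$ is narrow, and we find a cell by shrinking $Y=V$ as long as possible. Indeed, a narrow proper subset of $Y$ is found, if one exists, by computing for every $f\in F[Y]$ and $u\in Y\setminus\{v(f)\}$ a minimum cut between $v(f)$ and $\{u\}\cup(V\setminus Y)$.

Fix a cell $Y$. For $Z\subseteq Y$, let $b(Z):=c(Z,V\setminus Y)$, so that $c(Z)=c_Y(Z)+b(Z)$. Let $h$ be a site of largest capacity in $Y$. Note that $c(Y)<\theta L(h)$.

\begin{lemma}\label{l:cell}
The following hold for every $Z\subseteq Y$.
\begin{enumerate}[(i)]
\item If $v(h)\notin Z$, then $b(Z)\le c_Y(Z)$, and $L(f)\le(2/\theta)\,c_Y(Z)$ for all $f\in F[Z]$.
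\item $d(Z)+2b(Z)\le(1+\eta)L(O[Z])+4c_Y(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume that $Z\ne\emptyset$. Then $Z$ and $Y\setminus Z$ are proper subsets of $Y$, so neither is narrow. Hence
\[
c(Y)-b(Z)+c_Y(Z)=c(Y\setminus Z)\ge\theta L(h)>c(Y),
\]
which gives the first inequality. The second follows from $\theta L(f)\le c(Z)\le2c_Y(Z)$.

For (ii), the feasibility of $O$ gives $d(Z)\le L(O[Z])+c_Y(Z)+b(Z)$. It therefore suffices to show that
\[
b(Z)\le(\eta/3)L(O[Z])+c_Y(Z).
\]
If $v(h)\notin Z$, this follows from (i). Otherwise, by \eqref{eq:trunc} and the feasibility of $O$,
\[
c(Y)<\theta L(h)\le\theta\big(d(Z)+c(Z)\big)\le\theta\big(L(O[Z])+2c_Y(Z)+2c(Y)\big).
\]
Since $\theta\le1/4$, we obtain $b(Z)\le c(Y)\le2\theta L(O[Z])+c_Y(Z)$, and $2\theta=\eta/3$.
\end{proof}

Part (ii) says that the optimal sites in $Y$, slightly overloaded, can serve the cell and supply its boundary twice over, using only edges inside $Y$. Part (i) lets us find such sites by rounding.

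\begin{lemma}\label{l:solvecell}
In time $|I|^{O((K+1)/\eps)}$ one can find $S_Y\subseteq F[Y]$ such that $w(S_Y)\le w(O[Y])$ and
\begin{equation}\label{eq:solved}
d(Z)+2b(Z)\le(1+\eps)L(S_Y[Z])+\alpha\,c_Y(Z)\qquad\text{for all }Z\subseteq Y.
\end{equation}
\end{lemma}
\begin{proof}
Let $N:=\lceil(K+1)/\eta\rceil$. We list candidate sets satisfying \eqref{eq:solved} and return the cheapest. First, test every set of at most $N$ sites of $F[Y]$ by a maximum flow computation. By Lemma~\ref{l:cell}(ii), this settles the case $|O[Y]|\le N$.

Next, consider each set $B\subseteq F[Y]$ of exactly $N$ sites. Let $s$ be the smallest capacity in $B$, and let $J$ consist of the sites in $F[Y]\setminus B$ of capacity at most $s$. Minimize $\sum_{f\in J}w(f)y_f$ over $y\in[0,1]^J$ subject to
\begin{equation}\label{eq:lp}
d(Z)+2b(Z)\le(1+\eta)\Big(L(B[Z])+\sum_{f\in J[Z]}L(f)y_f\Big)+4c_Y(Z)\qquad\text{for all }Z\subseteq Y.
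\end{equation}
Written with flow variables, this LP has polynomial size. When $B$ consists of the $N$ sites of largest capacity in $O[Y]$, Lemma~\ref{l:cell}(ii) shows that it has a solution of cost at most $w(O[Y])-w(B)$.

If the LP is feasible, form a balancing instance as follows. Take $G[Y]$ with all capacities multiplied by $2/\theta$, and join a new root to $v(h)$ by an edge of capacity $s$. The items are the sites of $J$, with sizes $L(f)$. The condition of Definition~\ref{d:balance} holds for sets containing $v(h)$ because of the new edge, and for all other sets by Lemma~\ref{l:cell}(i). Apply Lemma~\ref{l:round} to an optimal $y$. We get $S\subseteq J$, of cost at most the LP value, such that
\[
\sum_{f\in J[Z]}L(f)y_f\le L(S[Z])+(K+1)\Big(\frac2\theta\,c_Y(Z)+s\cdot\mathbf 1_{v(h)\in Z}\Big).
\]

It remains to bound the last term when $v(h)\in Z$. If all of $B$ lies in $Z$, then $(K+1)s\le\eta Ns\le\eta L(B[Z])$. Otherwise $Y\setminus Z$ contains a site of $B$, and Lemma~\ref{l:cell}(i) applied to $Y\setminus Z$ gives $s\le(2/\theta)c_Y(Z)$. Thus, for every $Z\subseteq Y$,
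\[
\sum_{f\in J[Z]}L(f)y_f\le L(S[Z])+\eta L(B[Z])+\frac{4(K+1)}{\theta}\,c_Y(Z).
\]
Substitute this into \eqref{eq:lp}. Since $(1+\eta)^2\le1+\eps$ and $4+8(K+1)/\theta=\alpha$, the set $B\cup S$ satisfies \eqref{eq:solved}, and we add it to the list. For the choice of $B$ described above, it costs at most $w(O[Y])$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:reduce}]
We use induction on $|V|$. Enforce \eqref{eq:trunc}. If no site remains, then $d(V)=0$ by feasibility, and we return the empty set. Otherwise, find a cell $Y$ and the set $S_Y$ of Lemma~\ref{l:solvecell}.

Delete $Y$ and its sites. For each edge $e$ between $Y$ and a vertex $u\notin Y$, place at $u$ a \emph{virtual} site of capacity $c_e$ and cost zero. The set $O\setminus O[Y]$ together with these virtual sites is $(1,1)$-feasible in the new instance. Indeed, for $X\subseteq V\setminus Y$, the right side of \eqref{eq:cut} loses $c(X,Y)$ in edge capacity and gains the same amount in site capacity. By induction, we find an $(\alpha,1+\eps)$-feasible set $S'$ for the new instance, of cost at most $\OPT-w(O[Y])$.

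Return $S_Y\cup S'$ without the virtual sites just created. Its cost is at most $\OPT$. In the flow from $S'$, the virtual site of an edge $e$ supplies at most $(1+\eps)c_e\le2c_e\le\alpha c_e$. We draw this amount from $Y$ over $e$ instead. This raises the demand of each $Z\subseteq Y$ by at most $2b(Z)$, so by \eqref{eq:solved} the set $S_Y$ can meet the new demands within $G[Y]$. The flows inside $Y$, outside $Y$ and on its boundary use disjoint sets of edges, so the congestion remains at most $\alpha$.

There are at most $|V|$ steps, and each edge creates at most one virtual site. This gives the running time.
\end{proof}

\section{Algorithm for Balancing Instances}\label{sec:balance}
We now prove Theorem~\ref{t:balance} in the following form, where $C$ is the constant of Theorem~\ref{t:thin}.

\begin{lemma}\label{l:balance}
A $2048C^2$-balanced signing of any balancing instance can be found in polynomial time.
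\end{lemma}

Along with the signs, we construct a flow of congestion at most $2048C^2$ that carries the signed amount $\sigma_js_j$ from each item $j$ to the root. Measuring this flow across a cut proves the lemma.

Move each item $j$ to a new vertex of its own, attached to its old location by an edge of capacity $s_j$. The result is still a balancing instance, and a balanced signing for it is balanced for the original. From now on we identify items with their vertices. Scale all sizes and capacities to integers. The \emph{level} $\lambda(j)$ of item $j$ is the largest power of two that is at most $s_j$. We set $\lambda(r):=\infty$ and $D:=16C$.

\paragraph{Walks.}
Apply Theorem~\ref{t:pack}, and turn each tree into a walk $P$ from $r$ by depth-first traversal. The walk inherits the weight $\gamma_P$ of its tree. The traversals of an edge $e$ then have total weight at most $4c_e$, and the walks visiting an item $j$ have total weight at least $s_j$.

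For each item $j$, choose walks through $j$ of total weight exactly $\lambda(j)$, and \emph{mark} the first visit to $j$ on each of them. This may require splitting one walk into two copies that share its weight, so the number of walks stays polynomial. On a given walk, list the marked items in order as $j_1,j_2,\dots$, and put $j_0:=r$. We call $p$ the \emph{position} of $j_p$. \emph{Segment} $p$ is the part of the walk between $j_{p-1}$ and $j_p$.

\paragraph{A graph for each level.}
Fix the level $\lambda$ of some item. Call position $p$ \emph{high} if $\lambda(j_p)\ge\lambda$. Consider two consecutive high positions $p<q$ on a walk. If $q-p\le D$, the pair $(p,q)$ is a \emph{link}. Otherwise $q$ is an \emph{outlet}; in that case the $D$ positions just before $q$ hold items of level below $\lambda$. A \emph{run} is a maximal sequence of high positions joined by links. Every run begins at position $0$ or at an outlet.

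The graph $H_\lambda$ has as its vertices the root and all items of level at least $\lambda$. Each walk $P$ contributes the following edges, and parallel edges are kept apart.
\begin{itemize}
\item A link $(p,q)$ gives an edge between $j_p$ and $j_q$ of capacity $\gamma_P\lambda/\min\{\lambda(j_p),\lambda(j_q)\}$.
\item An outlet $q$ gives an edge between $j_q$ and $r$ of capacity $\gamma_P\lambda/\mu$, where $\mu$ is the largest level in the run of $q$.
\end{itemize}

\begin{claim}\label{c:conn}
Every cut of $H_\lambda$ has capacity at least $\lambda$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $X$ be the side not containing $r$, and let $j$ have the largest level in $X$. Take a walk $P$ on which $j$ is marked, and consider the run of $j$. If the run contains a vertex outside $X$, then one of its links has exactly one end in $X$. That end has level at most $\lambda(j)$, so the link has capacity at least $\gamma_P\lambda/\lambda(j)$. Otherwise the run lies within $X$. It then begins at an outlet and has $\mu=\lambda(j)$, so the outlet edge crosses the cut with capacity $\gamma_P\lambda/\lambda(j)$. The claim follows because these walks have total weight $\lambda(j)$.
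\end{proof}

\paragraph{Choosing the signs.}
We process the levels in decreasing order and maintain a flow in the network, initially zero. Its net outflow at a signed item $j$ is $\sigma_js_j$. Its net inflow $t_j$ at an unsigned item $j$, which may be negative, is called the \emph{deposit} of $j$. The flow is conserved at all other vertices except $r$. Claim~\ref{c:deposit} below shows that $|t_j|\le s_j$ after each level, so we may assume this when level $\lambda$ begins.

Use Theorem~\ref{t:thin} and Claim~\ref{c:conn} to find a thin spanning tree $T$ of $H_\lambda$, and root it at $r$. An item $j$ of level $\lambda$ has to send out the amount $a_j:=t_j+\sigma_js_j$. For items of higher level, put $a_j:=0$. As $|t_j|\le s_j<2\lambda$, one choice of $\sigma_j$ gives $a_j\in[0,4\lambda]$ and the other gives $a_j\in[-4\lambda,0]$. We can thus sign the items of level $\lambda$ greedily, in a preorder of $T$, so that all prefix sums of $a$ lie in $[-4\lambda,4\lambda]$.

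Every subtree is an interval of this order. Hence sending the amounts $a_j$ to the root along $T$ puts at most $8\lambda$ on each tree edge. For any set $X$ of items in $H_\lambda$, the value $|a(X)|$ is therefore at most $8\lambda$ times the number of tree edges leaving $X$. By thinness, this is at most $8C$ times the capacity of the cut around $X$ in $H_\lambda$. So a maximum flow computation sends the amounts $a_j$ to the root in $H_\lambda$ with congestion at most $8C$.

We carry this flow over to the network and add it to the flow that we maintain.
\begin{itemize}
\item The flow on a link is sent along the corresponding part of its walk.
\item If the edge of an outlet $q$ carries the signed amount $x$ away from $j_q$, we send $x/D$ from $j_q$ back along the walk to each of $j_{q-D},\dots,j_{q-1}$. These items are still unsigned, and the amounts are added to their deposits.
\end{itemize}
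The net outflow at an item $j$ of level $\lambda$ is now $a_j-t_j=\sigma_js_j$, and it is unchanged at higher levels. It remains to bound the deposits and the congestion.

\begin{claim}\label{c:deposit}
After each level, every unsigned item $j$ has $|t_j|\le\lambda(j)\le s_j$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $j$ be marked at position $p$ of a walk $P$. Let $\Lambda$ be the set of levels processed so far at which $p$ is one of the $D$ positions before an outlet. For $\lambda\in\Lambda$ this outlet $q_\lambda$ is unique, since it is the first high position after $p$. Suppose that $\Lambda\neq\emptyset$, let $\lambda^*$ be its largest element, and let $q^*:=q_{\lambda^*}$.

For every $\lambda\in\Lambda$, position $q^*$ is high at level $\lambda$, and $p<q_\lambda\le q^*\le p+D$. Thus $q^*$ belongs to the run of $q_\lambda$ at level $\lambda$, and the outlet edge of $q_\lambda$ has capacity at most $\gamma_P\lambda/\lambda^*$. Levels are powers of two, so the total absolute amount deposited at this position is at most
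\[
\sum_{\lambda\in\Lambda}\frac{8C}{D}\cdot\frac{\gamma_P\lambda}{\lambda^*}\le\frac{16C}{D}\,\gamma_P=\gamma_P.
\]
Summing over the walks on which $j$ is marked gives $\lambda(j)$.
\end{proof}

\begin{claim}\label{c:load}
Over all levels, each segment of a walk $P$ carries at most $32CD\gamma_P$ units of flow.
\end{claim}
\begin{proof}[Proof of Claim]
At level $\lambda$, segment $p$ is used by at most one link or outlet. The capacity of its edge in $H_\lambda$ is at most $\gamma_P\lambda/\lambda(j_q)$ for some high position $q\ge1$ with $p-D\le q\le p+D-1$. For a link, $q$ is its end of lower level, and for an outlet, $q$ is the outlet itself. Charge this capacity to $q$. A position $q$ is charged only at levels $\lambda\le\lambda(j_q)$, so its total charge is at most $2\gamma_P$. There are at most $2D$ such positions, and the flow on each edge of $H_\lambda$ is at most $8C$ times its capacity.
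\end{proof}

After the last level every item is signed. The traversals of an edge $e$ have total weight at most $4c_e$, so by Claim~\ref{c:load} it carries at most $128CD\,c_e=2048C^2c_e$. This proves Lemma~\ref{l:balance}, and with it Theorems~\ref{t:balance} and~\ref{t:main}.

\section{Both violations are needed}\label{sec:lower}
Two standard reductions show that Theorem~\ref{t:main} has the right form; compare~\cite{ABS,AGGMM}.

\begin{observation}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always finds an $(\alpha,\beta)$-feasible set of cost at most $\OPT$ if $\beta=1$ and $\alpha\ge1$ is arbitrary, or if $1\le\alpha<3/2$ and $\beta\ge1$ is arbitrary.
\end{observation}
\begin{proof}
On a single vertex, the first task is the minimum knapsack problem. For the second, take a simple cubic graph with unit edge capacities. Give each vertex demand $3$ and an uncapacitated site of unit cost. By \eqref{eq:cut}, every vertex cover is $(1,1)$-feasible. If $S$ misses both ends of an edge $uv$, then $d(\{u,v\})=6$ and $c(\{u,v\})=4$, so $S$ needs congestion at least $3/2$. The algorithm would thus find a minimum vertex cover, which is NP-hard in cubic graphs.
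\end{proof}

\section{Future directions}\label{sec:future}
The knapsack obstacle disappears when all sites have the same cost. It is then natural to ask for the optimal number of sites, constant congestion, and no violation of site capacities. This would be the exact counterpart for networks of the results of~\cite{CHK,ABS}. Our reduction uses the extra capacity to supply the boundary of a cell and to absorb the imbalance left at its root. Without it, a solved cell cannot simply be deleted, and one must control the congestion that accumulates over nested cells.

We also do not know whether the congestion in Theorem~\ref{t:main} must grow as $\eps$ tends to zero, or whether the theorem extends to capacities on vertices. Finally, the best possible congestion for uncapacitated sources now lies between $3/2$ and a large constant, and it would be interesting to narrow this range.

\appendix
\section{Uncapacitated sources without thin trees}\label{sec:elementary}
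This appendix proves the following special case of Theorem~\ref{t:main} without using Theorem~\ref{t:thin}.

\begin{theorem}\label{t:elementary}
If all site capacities are infinite, then a solution of cost at most $\OPT$ and constant congestion can be found in polynomial time.
\end{theorem}

We identify sites with vertices. We also allow a \emph{root} $r$, which has no demand and is open for free. Initially it is a new isolated vertex, into which we merge all sites of cost zero. A set $S$ is \emph{$a$-feasible} if $d(X)\le a\,c(X)$ for every $X$ disjoint from $S\cup\{r\}$.

The algorithm first loses a constant factor in both cost and congestion. It then either trades congestion for cost, or finds a region that can be solved by itself.

\paragraph{Closing terminals.}
Let $T$ be a set of terminals in a network. For $t\in T$, let $\kappa(t)$ be the minimum of $c(X)$ over the sets $X$ with $X\cap T=\{t\}$, and let $Y_t$ be the minimal set attaining it. These sets are pairwise disjoint, because $c(X\setminus Z)+c(Z\setminus X)\le c(X)+c(Z)$.

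\begin{lemma}\label{l:close}
Given nonnegative weights $u$ on $T$, one can find in polynomial time a set $U$ of terminals of positive weight such that $u(U)\ge u(T)/4$, and $\kappa(U\cap X)\le4c(X)$ for every $X$ disjoint from $T\setminus U$.
\end{lemma}
\begin{proof}
By the theorem of Lov\'asz~\cite{Lovasz} and Cherkassky~\cite{Cherkassky}, there is a fractional multicommodity flow of congestion one in which every $t$ exchanges a total of $\kappa(t)$ with the other terminals. It can be found by linear programming.

Order $T$, and call $t$ \emph{late} if at least half of its flow is exchanged with earlier terminals. After reversing the order if necessary, the late terminals hold at least half of the weight. Color the terminals in order with two colors, so that each one exchanges at least half of its flow to earlier terminals with the opposite color. Let $U$ be the heavier color class among the late terminals of positive weight. Each $t\in U$ exchanges at least $\kappa(t)/4$ with $T\setminus U$. If $t\in X$, all of this flow crosses the cut around $X$.
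\end{proof}

\paragraph{A first solution.}
\begin{lemma}\label{l:first}
A $34$-feasible set of cost at most $96\,\OPT$ can be found in polynomial time.
\end{lemma}
\begin{proof}
We regard demand as flowing toward the sites. Let $\rho(f)$ be the minimum of $d(Z)+c(Z)$ over $f\in Z\subseteq V\setminus\{r\}$. This bounds the load of $f$ at congestion one, so we discard the sites with $\rho(f)=0$. If none remains, the empty set is $1$-feasible. Otherwise, say that $f$ has \emph{class} $i$ if $2^i\le w(f)/\rho(f)<2^{i+1}$, and let the classes range from $i_0$ to $i_1$.

Put $X_{i_0-1}:=V\setminus\{r\}$. For $i=i_0,\dots,i_1+1$, let $X_i$ be the minimal maximizer of $d(X)-2c(X)$ among the subsets of $X_{i-1}$ that contain no site of class below $i$. Each is found by a minimum cut computation. Comparison with the empty set gives $2c(X_i)\le d(X_i)$, and feasibility gives $X_{i_1+1}=\emptyset$. For $i\ge i_0$, let $M_i:=d(X_i)+c(X_i)$. Then
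\[
M_i\le3\big(d(X_i)-c(X_i)\big)\le3\rho(O\cap X_i).
\]
All sites in $X_i$ have class at least $i$, so $\sum_i2^iM_i\le6\,\OPT$.

Consider a layer $R:=X_i\setminus X_{i+1}$, where $i\ge i_0-1$. If $Z\subseteq R$ has no site of class $i$, then comparing $X_{i+1}$ with $X_{i+1}\cup Z$ gives
\[
d(Z)+2c(Z,X_{i+1})\le2c_R(Z)+2c(Z,V\setminus X_i).
\]
Hence the demand of $R$, together with an inflow of $2c_e$ on each edge $e$ from $X_{i+1}$, can be routed with congestion $2$. It is absorbed by the class-$i$ sites of $R$ or leaves over the edges to $V\setminus X_i$. Smaller inflows are handled by scaling down paths, so the layers together serve all demands. The layer with $i=i_0-1$ uses no site.

For $i\ge i_0$, the loads $\ell$ of the sites in $R$ total at most $d(R)+2c(X_{i+1})\le M_i$. Likewise, $m(Z):=d(Z)+c(Z,V\setminus R)$ satisfies $m(R)\le M_i$. Let $T$ be the set of class-$i$ sites in $R$, and repeat the following in the network $G[R]$ while $W:=\rho(T)>8M_i$.

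We have $\rho(t)\le m(Y_t)+\kappa(t)$. So the terminals with $\kappa(t)<\rho(t)/2$ have total $\rho$-weight at most $2M_i\le W/4$. Those with $\ell(t)>4M_i\rho(t)/W$ also have total weight at most $W/4$. The remaining terminals satisfy $\ell(t)\le8M_i\kappa(t)/W$. Apply Lemma~\ref{l:close} with weight $\rho$ on them and weight zero elsewhere. We get a set $U$ with $\rho(U)\ge W/8$ whose loads can be moved to $T\setminus U$ with congestion $32M_i/W$. Move the loads and remove $U$ from $T$.

Each repetition multiplies $W$ by at most $7/8$, so the added congestion is at most $4\sum_{j\ge0}(7/8)^j=32$. Different layers use different edges for this. The surviving sites cost at most $\sum_i2^{i+1}\cdot8M_i\le96\,\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:elementary}]
Start with the set $S$ of Lemma~\ref{l:first}, which is $a$-feasible for $a=34$. In one \emph{round}, take $T:=S\cup\{r\}$ as the terminals of the whole network. Suppose first that $d(Y_t)\le2\kappa(t)$ for all $t\in S$. Apply Lemma~\ref{l:close} with the costs as weights. If $X$ is disjoint from $T\setminus U$, then deleting from $X$ the sets $Y_t$ with $t\in U\cap X$ leaves a set disjoint from $T$. Therefore
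\[
d(X)\le a\big(c(X)+\kappa(U\cap X)\big)+2\kappa(U\cap X)\le(5a+8)\,c(X).
\]
So $S\setminus U$ is $(5a+8)$-feasible and costs at most $\frac34w(S)$, and we continue with this set. Since $96\cdot(3/4)^{16}<1$, sixteen such rounds give a set of cost at most $\OPT$, and we stop. Throughout, $a\le a^*:=36\cdot5^{16}$.

Suppose instead that in some round a set $Y=Y_t$ with $t\in S$ has $d(Y)>2c(Y)$. Write $b(Z):=c(Z,V\setminus Y)$ for $Z\subseteq Y$. If $t\notin Z$, then $c(Y\setminus Z)\ge c(Y)$ and $Z$ is disjoint from $T$. Hence
\begin{equation}\label{eq:linked}
b(Z)\le c_Y(Z)\quad\text{and}\quad d(Z)\le2a^*c_Y(Z)\qquad\text{for all }Z\subseteq Y\setminus\{t\}.
\end{equation}
For a set $B$ of sites in $Y$, let
\[
g(B):=\min_{Z\subseteq Y\setminus B}\big(d(Y\setminus Z)+c_Y(Z)\big).
\]
This is the largest amount of demand that $B$ can serve within $G[Y]$, and it is monotone and submodular. With $Q:=d(Y)/6$, the feasibility of $O$ gives $g(O\cap Y)\ge d(Y)-c(Y)\ge3Q$.

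We find a set $B$ with $g(B)\ge Q$ and $w(B)\le w(O\cap Y)$ by taking the cheaper of two candidates, whichever exist. The first is the cheapest site $f$ with $g(\{f\})\ge Q$. It suffices if $O\cap Y$ contains such a site. The second is built from the other sites, by repeatedly adding one of largest marginal gain per cost until $g\ge Q$. If $O\cap Y$ contains no site of the first kind, each step gains at least $2Q/w(O\cap Y)$ per unit of cost, and the total gain is below $2Q$. So the second candidate suffices in that case.

Let $A:=6(2a^*+1)$. We claim that
\begin{equation}\label{eq:region}
d(Z)\le A\,c_Y(Z)\quad\text{and}\quad b(Z)\le A\,c_Y(Z)\qquad\text{for all }Z\subseteq Y\setminus B.
\end{equation}
If $t\notin Z$, this follows from \eqref{eq:linked}. If $t\in Z$, then \eqref{eq:linked} applied to $Y\setminus Z$ gives
\[
d(Y)/6\le g(B)\le d(Y\setminus Z)+c_Y(Z)\le(2a^*+1)\,c_Y(Z),
\]
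and both $d(Z)$ and $b(Z)$ are at most $d(Y)$.

Open $B$, merge $Y$ into the root, and restart the algorithm. The set $O\setminus Y$ is $1$-feasible in the new instance, which has fewer vertices. By induction, the sites opened over all restarts cost at most $\OPT$.

Finally, let $Y^1,Y^2,\dots$ be the merged regions, and let $X$ be a set of original vertices that contains no open site. Put $Z^j:=X\cap Y^j$ and $X_0:=X\setminus\bigcup_jY^j$. The last solution is $a^*$-feasible, so
\[
d(X_0)\le a^*c(X_0)\le a^*\Big(c(X)+\sum_jc(Z^j,V\setminus Y^j)\Big).
\]
The regions are disjoint, so $\sum_jc_{Y^j}(Z^j)\le c(X)$. Together with \eqref{eq:region}, this gives $d(X)\le(a^*+a^*A+A)\,c(X)$, which is the required constant congestion.
\end{proof}

\end{document}
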